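\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\uw}{\mathcal{W}}
\newcommand{\Fo}{F_{\circ}}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf A Short Proof of the Optimal Non-Homogeneous Hardy Inequalities for an Arbitrary Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Di Blasio, Pisante and Psaradakis have shown that the deficit in the sharp
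Hardy inequality for a smooth, strongly convex norm bounds a critical Sobolev norm
($1<p<n$), an exponential integral ($p=n$) or a H\"older seminorm ($p>n$), each with an
optimal logarithmic weight. We give a short proof of the three results, optimality
included, which is valid for every norm on $\Rn$. A first-order differential inequality
for the integral of $|u|^p$ over spheres bounds the ordinary energy of $u$ on a sequence
of shells around the origin. It then suffices to apply the classical inequalities of
Sobolev, Trudinger and Morrey one shell at a time.
\end{abstract}

\section{Introduction}

This paper concerns remainder terms of Sobolev type in the Hardy inequality for a norm
$F$ on $\Rn$, $n\ge2$. Let $\Fo(x):=\sup_{F(\xi)\le1}x\cdot\xi$ be the polar norm. We
fix a bounded domain $\Om$ with $0\in\Om$ and write
\[
 R_\Om:=\sup_\Om\Fo,\qquad X_1(t):=\frac1{1-\log t},\qquad X_2(t):=X_1(X_1(t))
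 \qquad(0<t\le1).
\]
For $1<p\ne n$ the \emph{Hardy difference} is
\[
 I_{p,F}[u]:=\int_\Om F^p(\nabla u)\,\dd x
 -\Big|\frac{n-p}p\Big|^p\int_\Om\frac{|u|^p}{\Fo^p}\,\dd x,
\]
and for $p=n$ its role is taken by the Leray difference
\[
 I_{n,F}[u]:=\int_\Om F^n(\nabla u)\,\dd x
 -\Big(\frac{n-1}n\Big)^n\int_\Om\frac{|u|^n}{\Fo^n}\,
 X_1^n\Big(\frac{\Fo}{R_\Om}\Big)\,\dd x .
\]
We call $u$ \emph{admissible} if $u\in C_c^1(\Om)$ and, in case $p>n$, $u$ vanishes near
the origin. Hardy's inequality says that $I_{p,F}[u]\ge0$ for such $u$; see \cite{MST}.

Lower bounds for $I_{p,F}$ have been sought since the work of Brezis and V\'azquez
\cite{BV}. For the Euclidean norm, the optimal remainder with the critical Sobolev
exponent is due to Filippas and Tertikas \cite{FT} when $p=2<n$ (see \cite{AFT} for a
second proof) and to Gkikas and Psaradakis \cite{GP} when $1<p<n$. The case $p=n$ was
settled in \cite{BPP1}, following \cite{PS,MT}, and the case $p>n$ in \cite{Ps}. After a
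partial result in \cite{BPP2}, di Blasio, Pisante and Psaradakis
\cite[Theorems~1.1--1.3]{BPP} proved the three theorems below for norms
$F\in C^2(\Rn\setminus\{0\})$ with $\nabla^2F^2$ positive definite. Our purpose is to give
a simpler proof. It makes no use of these two hypotheses, so \emph{$F$ is an arbitrary
norm from now on}.

The main statement is the one for $p<n$.

\begin{theorem}\label{thm-S}
Let $1<p<n$ and $p^*:=np/(n-p)$. With a constant $c=c(n,p,F)>0$, all $u\in C_c^1(\Om)$
satisfy
\begin{equation}\label{HS}
 I_{p,F}[u]\ge c\,\bigg(\int_\Om|u|^{p^*}
 X_1^{1+p^*/p}\Big(\frac{\Fo}{R_\Om}\Big)\,\dd x\bigg)^{p/p^*}.
\end{equation}
No such inequality holds with a smaller power of $X_1$.
\end{theorem}

Its counterpart for $p=n$ is an inequality of Trudinger type.

\begin{theorem}\label{thm-T}
Let $n':=n/(n-1)$. There is $\lambda_0=\lambda_0(n,F)>0$ such that, for
$\lambda\le\lambda_0$,
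\begin{equation}\label{HT}
 \sup_{\substack{u\in C_c^1(\Om)\\ I_{n,F}[u]\le1}}\ \frac1{|\Om|}\int_\Om
 \exp\bigg\{\lambda\Big[|u|\,X_2^{1/n}\Big(\frac{\Fo}{R_\Om}\Big)\Big]^{n'}\bigg\}\,\dd x
 <\infty .
\end{equation}
With a smaller power of $X_2$ the supremum is infinite for every $\lambda>0$.
\end{theorem}

For $p>n$ one obtains a modulus of continuity. Put $\al:=1-n/p$ and
$\diam_F(\Om):=\sup_{x,y\in\Om}\Fo(x-y)$.

\begin{theorem}\label{thm-M}
Let $p>n$. With a constant $C=C(n,p,F)$, all $u\in C_c^1(\Om\setminus\{0\})$ and all
distinct $x,y\in\Om$ satisfy
\begin{equation}\label{HM}
 \frac{|u(x)-u(y)|}{\Fo^\al(x-y)}\,X_1^{1/p}\Big(\frac{\Fo(x-y)}{\diam_F(\Om)}\Big)
 \le C\,I_{p,F}[u]^{1/p}.
\end{equation}
No such inequality holds with a smaller power of $X_1$.
\end{theorem}

The proofs in \cite{BPP} start from quantitative convexity inequalities for $F^p$, which
differ for $p<2$ and $p\ge2$. For $p\le n$ they separate the spherical mean from the rest
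of the function. The mean is treated by weighted inequalities on the half-line (for
$p<n$, by the two-weight Hardy criterion), and the rest by a Poincar\'e inequality on
$\{\Fo=1\}$. For $p>n$ there is a separate argument, with a trace inequality, a
representation formula and a local estimate proved in two stages.

We replace all these steps by one estimate. Let $u_k$ be $u$ cut off to the shell on
which the logarithmic weight ($X_1$ if $p\ne n$, $X_2$ if $p=n$) lies between $1/(k+1)$
and $1/k$, and let $E_k:=\int F^p(\nabla u_k)\,\dd x$. We show that
\begin{equation}\label{key}
 \sup_{k\ge1}\frac{E_k}k+\sum_{k\ge1}\frac{E_k}{k^2}\le C_0(n,p)\,I_{p,F}[u].
\end{equation}
Its proof needs only H\"older's inequality and the convexity of $|t|^p$ on the real line,
and it is the same for all $p>1$. Each of \eqref{HS}--\eqref{HM} follows by applying the
corresponding unweighted inequality to $u_k$. Since $E_k$ contains the whole gradient,
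the angular derivatives never have to be estimated separately. This is why strong
convexity is not needed.

Several ingredients have a history. The subtraction of an exact derivative in
\eqref{def-D} is the ground-state method of \cite{BV,BFT}, applied here after integrating
over spheres. That the radial derivative suffices in the anisotropic Hardy inequality is
known from \cite{MST}. Our radial variable is essentially the logarithm of a $p$-harmonic
function, in the spirit of \cite{DP}. In Lemma~\ref{lem-ode}, the integral bound is the
logarithmic improvement of \cite{BFT,BFT2} without its sharp constant, and the pointwise
bound is close to a boundary estimate used for $p>n$ in \cite{Ps} and \cite[\S5]{BPP}.
The sum in \eqref{key} is a discrete form of the Euclidean gradient remainders of
\cite{WW,ACP}. Summing Sobolev inequalities over annuli is a classical device; see
\cite{CKN,NS}. What we add is the observation that the two halves of \eqref{key} come
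from a single differential inequality, and that together they give the critical
exponents.

Section~\ref{sec-prelim} contains the proof of \eqref{key} and one family of test
functions, which serves for all three optimality claims. Theorems~\ref{thm-S},
\ref{thm-T} and \ref{thm-M} are deduced in Sections~\ref{sec-S}, \ref{sec-T} and
\ref{sec-M}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation and classical facts}

Let $\uw_\rho:=\{\Fo<\rho\}$ and $\uw:=\uw_1$. The three theorems are invariant under
dilations, so we assume $R_\Om=1$. Then $\Om\subset\uw$, and we extend admissible
functions by zero. Unless stated otherwise, $c$ and $C$ are positive constants depending
at most on $n,p,F$.

We quote only the inequalities of Sobolev, Trudinger and Morrey
\cite[Theorems~7.10, 7.15 and~7.17]{GT}. As all norms on $\Rn$ are equivalent, they can
be written as follows. If $f$ is Lipschitz with compact support in $\uw_\rho$ and
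$E:=\int F^p(\nabla f)\,\dd x$, then
\begin{align}
 \int_{\Rn}|f|^{p^*}\,\dd x&\le C\,E^{p^*/p}
 &&\text{if }p<n,\label{sob}\\
 \int_{\uw_\rho}\exp\big(a|f|^{n'}\big)\,\dd x&\le C\rho^n
 &&\text{if }p=n\text{ and }E\le1,\label{tru}\\
 |f(x)-f(y)|&\le C\,E^{1/p}\,\Fo^\al(x-y)
 &&\text{if }p>n,\ x,y\in\Rn,\label{mor}
\end{align}
where $a=a(n,F)>0$.

Write $x=r\theta$ with $r=\Fo(x)$ and $\theta\in\partial\uw$. Then
$\dd x=r^{n-1}\,\dd r\,\dd\mu(\theta)$, where
$\mu(B):=n\,|\{t\theta:\theta\in B,\ 0<t<1\}|$ is the cone measure on $\partial\uw$.
Moreover,
\begin{equation}\label{dual}
 |\xi\cdot\theta|\le F(\xi)\quad(\xi\in\Rn,\ \theta\in\partial\uw),
 \qquad F(\nabla\Fo)\le1\quad\text{a.e.}
\end{equation}
The first inequality is the definition of $\Fo$. The second holds because
$\nabla\Fo(x)\cdot y\le\Fo(y)$ by the triangle inequality, and $F$ is the polar of $\Fo$.

As radial variable we take the reciprocal of the logarithmic weight. For $0<r\le1$ set
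\[
 \begin{array}{llll}
 s:=1/X_1(r),\quad&b:=1/r,&\beta:=(n-p)/p\quad&\text{if }p\ne n,\\[3pt]
 s:=1/X_2(r),&b:=X_1(r)/r,\quad&\beta:=(n-1)/n&\text{if }p=n .
 \end{array}
\]
The map $r\mapsto s$ is a decreasing bijection from $(0,1]$ onto $[1,\infty)$, and we
regard functions of $s$ also as functions of $r$ or of $x$. The ground state
$\phi:=e^{\beta(s-1)}$ equals $r^{-\beta}$ if $p\ne n$ and $(1-\log r)^{\beta}$ if $p=n$.
In both cases $\dd s=-b\,\dd r$ and $r^{n-1}b^{p-1}=\phi^{-p}$. Hence, for $g\ge0$,
\begin{equation}\label{polar}
 \int_\uw g\,b^p\,\dd x=\int_1^\infty\phi^{-p}\int_{\partial\uw}g(r\theta)\,\dd\mu\,\dd s .
\end{equation}
In this notation, for every $p>1$,
\[
 I_{p,F}[u]=\int_\uw\big(F^p(\nabla u)-|\beta|^p\,b^p|u|^p\big)\,\dd x .
\]

Finally, consider the convex function of one variable
\[
 \Phi(z):=|\beta+z|^p-|\beta|^p-p|\beta|^{p-2}\beta z .
\]
It is positive for $z\ne0$. Since $\beta\ne0$, the quotient $\Phi(z)/z^2$ has a finite
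positive limit as $z\to0$, while $\Phi(z)/|z|^p\to1$ as $|z|\to\infty$. Therefore, with
constants depending only on $n$ and $p$,
\begin{equation}\label{Phi}
 c\min\{z^2,|z|\}\le\Phi(z)\le C\big(z^2+|z|^{2p}\big),\qquad z\in\R .
\end{equation}

\subsection{The energy on shells}

The constants in this subsection depend only on $n$ and $p$. Fix an admissible $u$, write
$I:=I_{p,F}[u]$, and define for $s\ge1$
\[
 M(s):=\phi^{-p}\int_{\partial\uw}|u(r\theta)|^p\,\dd\mu,\qquad
 G(s):=(b\phi)^{-p}\int_{\partial\uw}F^p\big(\nabla u(r\theta)\big)\,\dd\mu .
\]
The function $M$ is of class $C^1$ and $M(1)=0$. As $s\to\infty$ it decays exponentially
if $p\le n$, because $\beta>0$, and it is eventually zero if $p>n$. By \eqref{polar},
$I=\int_1^\infty(G-|\beta|^pM)\,\dd s$, and adding a multiple of $M'$ does not change this
integral. Thus
\begin{equation}\label{def-D}
 I=\int_1^\infty D\,\dd s,\qquad\text{where}\quad
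 D:=G-|\beta|^pM-|\beta|^{p-2}\beta M' .
\end{equation}

\begin{lemma}\label{lem-ode}
We have $D\ge0$ and $G\le C(D+M)$ on $[1,\infty)$, and
\begin{equation}\label{M-bound}
 \frac{M(t)}t+\frac12\int_1^t\frac{M(s)}{s^2}\,\dd s\le C\,I\qquad\text{for all }t\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dual}, $|\partial_s[u(r\theta)]|=b^{-1}|\nabla u\cdot\theta|\le b^{-1}F(\nabla u)$.
Differentiating $M$ and using H\"older's inequality on $\partial\uw$, we find
\begin{equation}\label{holder}
 \Big|\beta M+\frac{M'}p\Big|
 \le\phi^{-p}\int_{\partial\uw}|u|^{p-1}\,b^{-1}F(\nabla u)\,\dd\mu
 \le M^{1-1/p}G^{1/p}.
\end{equation}
We claim that at every point $D\ge0$ and
\begin{equation}\label{eps}
 |M'|\le\e M+\frac C\e\,D\qquad\text{for all }\e\in(0,1].
\end{equation}
Where $M=0$, \eqref{holder} gives $M'=0$, so $D=G\ge0$ and the claim holds. Where $M>0$,
put $z:=M'/(pM)$. Then \eqref{holder} reads $G\ge M|\beta+z|^p$, that is,
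\[
 D\ge M\,\Phi(z)\ge0 .
\]
If $|M'|>\e M$, then $|z|>\e/p$, so \eqref{Phi} gives $\Phi(z)\ge c\e|z|/p$ and hence
$D\ge c\e|M'|/p^2$. This proves the claim.

The choice $\e=1$ in \eqref{eps} and the definition of $D$ give $G\le C(D+M)$. The choice
$\e=1/(2s)$ gives
\[
 \Big(\frac Ms\Big)'+\frac M{2s^2}=\frac1s\Big(M'-\frac M{2s}\Big)\le C\,D .
\]
Integrating from $1$ to $t$ and using \eqref{def-D}, we obtain \eqref{M-bound}.
\end{proof}

Fix $\zeta\in C_c^1((-1,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[0,1]$. For
$k=1,2,\dots$ let
\[
 A_k:=\{x:\ k<s\le k+1\},\qquad u_k:=\zeta(s-k)\,u,\qquad
 E_k:=\int_{\Rn}F^p(\nabla u_k)\,\dd x,
\]
with $u_k:=0$ at the origin and outside $\uw$. The shells $A_k$ partition
$\uw\setminus\{0\}$, and $u_k=u$ on $A_k$. Each $u_k$ is Lipschitz. Since
$s\le1-\log r$ in both cases, its support is a compact subset of
$\uw_{e^{2-k}}\setminus\{0\}$.

\begin{proposition}\label{prop-key}
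Estimate \eqref{key} holds for every $p>1$ and every admissible $u$.
\end{proposition}

\begin{proof}
Let $J_k:=[k-1,k+2]\cap[1,\infty)$. By \eqref{dual}, $F(\nabla u_k)\le F(\nabla u)+Cb|u|$
a.e., and $\nabla u_k=0$ unless $s\in J_k$. So \eqref{polar} and Lemma~\ref{lem-ode} yield
\[
 E_k\le C\int_{J_k}(G+M)\,\dd s\le C\int_{J_k}(D+M)\,\dd s
 \le C\,I+C\int_{J_k}M\,\dd s .
\]
On $J_k$ we have $s\le3k$, hence $M\le CkI$ by \eqref{M-bound}. This gives $E_k\le CkI$.
Moreover, almost every $s$ lies in at most three of the intervals $J_k$, so
\eqref{M-bound} also gives
\[
 \sum_{k\ge1}\frac{E_k}{k^2}\le C\,I+C\int_1^\infty\frac M{s^2}\,\dd s\le C\,I .\qedhere
\]
\end{proof}

\subsection{Test functions}

For the optimality we cut off the ground state slowly. This is the usual construction of
a null sequence; compare \cite[\S5]{DP} and, for $p=n$, \cite[\S2.2]{SY}.

\begin{lemma}\label{lem-test}
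There is $c>0$ such that, for all large $L$, some $v_L\in C_c^1(\Om\setminus\{0\})$
satisfies
\[
 I_{p,F}[v_L]\le1,\qquad v_L\ge c\,L^{1/p}\phi\quad\text{on }S_L:=\{x:\ 2L\le s\le3L\}.
\]
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^1((1,4))$ with $0\le\psi\le1$ and $\psi=1$ on $[2,3]$. Put
$h(s):=\psi^2(s/L)$ and $v:=\phi h$. For large $L$ the function $v$ is Lipschitz with
compact support in $\Om\setminus\{0\}$, and $F(\nabla v)\le b\phi\,|\beta h+h'|$ a.e.\ by
\eqref{dual}. Note that $h'=0$ where $h=0$, and that $\int h^{p-1}h'\,\dd s=0$. Hence
\eqref{polar} gives
\[
 I_{p,F}[v]\le\mu(\partial\uw)\int_L^{4L}\big(|\beta h+h'|^p-|\beta h|^p\big)\,\dd s
 =\mu(\partial\uw)\int_{\{h>0\}}h^p\,\Phi\Big(\frac{h'}h\Big)\,\dd s .
\]
Since $|h'/h|\le CL^{-1}h^{-1/2}$, the last integrand is at most
$C(h^{p-1}L^{-2}+L^{-2p})\le CL^{-2}$ by \eqref{Phi}. Thus $I_{p,F}[v]\le C_1/L$ with
$C_1>0$ independent of $L$.

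The mollifications of $v$ converge to $v$ uniformly and in $W^{1,p}$, with supports in a
fixed compact subset of $\Om\setminus\{0\}$. One of them, $\tilde v$, therefore satisfies
$I_{p,F}[\tilde v]\le2C_1/L$ and $\tilde v\ge\phi/2$ on $S_L$. Take
$v_L:=(L/(2C_1))^{1/p}\,\tilde v$.
\end{proof}

\section{The subcritical range: proof of Theorem~\ref{thm-S}}\label{sec-S}

Let $q:=p^*/p>1$. On $A_k$ we have $u=u_k$ and $X_1(\Fo)=1/s\le1/k$. Sobolev's inequality
\eqref{sob} and Proposition~\ref{prop-key} give
\begin{align*}
 \int_\Om|u|^{p^*}X_1^{1+q}(\Fo)\,\dd x
 &\le\sum_{k\ge1}\frac1{k^{1+q}}\int_{\Rn}|u_k|^{p^*}\,\dd x
 \le C\sum_{k\ge1}\frac{E_k^q}{k^{1+q}}\\
 &\le C\Big(\sup_{k\ge1}\frac{E_k}k\Big)^{q-1}\sum_{k\ge1}\frac{E_k}{k^2}
 \le C\,I_{p,F}[u]^q ,
\end{align*}
which is \eqref{HS}.

For the optimality, let $\gamma<1+q$. Since $\phi^{p^*}=r^{-n}$, the functions of
Lemma~\ref{lem-test} satisfy
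\[
 \int_\Om|v_L|^{p^*}X_1^\gamma(\Fo)\,\dd x\ge c\,L^q\int_{2L}^{3L}s^{-\gamma}\,\dd s
 =c\,L^{1+q-\gamma}\int_2^3t^{-\gamma}\,\dd t\longrightarrow\infty
\]
as $L\to\infty$, although $I_{p,F}[v_L]\le1$. \qed

\section{The borderline case: proof of Theorem~\ref{thm-T}}\label{sec-T}

Let $p=n$ and $I_{n,F}[u]\le1$. By Proposition~\ref{prop-key}, $E_k\le C_0k$, so
Trudinger's inequality \eqref{tru} applies to $f_k:=(C_0k)^{-1/n}u_k$ with
$\rho=e^{2-k}$. Set $\lambda_0:=a\,C_0^{-n'/n}$. On $A_k$ we have $u=u_k$ and
$X_2(\Fo)=1/s\le1/k$. Hence, for $\lambda\le\lambda_0$,
\[
 \int_\Om\exp\Big\{\lambda\big[|u|X_2^{1/n}(\Fo)\big]^{n'}\Big\}\,\dd x
 \le\sum_{k\ge1}\int_{A_k}\exp\big(a|f_k|^{n'}\big)\,\dd x
 \le C\sum_{k\ge1}e^{n(2-k)}\le C .
\]
This proves \eqref{HT}.

For the optimality, let $\gamma<1/n$ and $\lambda>0$. On $S_L$ we have
$\phi^{n'}=1-\log r$ and $1/(3L)\le X_2(r)\le1/(2L)$. So, with $c_\gamma>0$ independent of
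$L$, and for $L$ large,
\[
 \lambda\big[v_LX_2^\gamma(r)\big]^{n'}\ge\lambda c_\gamma L^{(1/n-\gamma)n'}(1-\log r)
 \ge-n\log r\qquad\text{on }S_L .
\]
The exponential integral for $v_L$ is then at least
$\int_{S_L}r^{-n}\,\dd x=\mu(\partial\uw)\,(e^{3L-1}-e^{2L-1})$, which is unbounded in $L$.
\qed

\section{The supercritical range: proof of Theorem~\ref{thm-M}}\label{sec-M}

Write $I:=I_{p,F}[u]$, $\delta:=\Fo(x-y)$, $d:=\diam_F(\Om)$ and
$\ell:=1+\log(d/\delta)\ge1$. We have to show that
\begin{equation}\label{goal}
 |u(x)-u(y)|\le C\,(\ell I)^{1/p}\delta^\al .
\end{equation}
After exchanging $x$ and $y$ or changing the sign of $u$, we may assume
$u(x)\ge|u(y)|$. If $u(x)=0$ there is nothing to prove. Otherwise $x\ne0$, so $x\in A_k$
for some $k$. Then $u_k(x)=u(x)$, while $u_k(y)$ lies between $0$ and $u(y)$. It follows
that
\[
 0\le u(x)-u(y)\le2\big(u_k(x)-u_k(y)\big).
\]
Indeed, if $u(y)\ge0$ then $u_k(y)\le u(y)$, and if $u(y)<0$ then $u(x)-u(y)\le2u(x)$ and
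$u_k(y)\le0$.

We apply Morrey's inequality \eqref{mor} to $u_k$ in two ways: to the pair $x,y$, and to
the origin paired with a point of the support. The second gives
$\sup|u_k|\le CE_k^{1/p}e^{-\al k}$. As $E_k\le C_0kI$ by Proposition~\ref{prop-key},
\[
 |u(x)-u(y)|\le C\,(kI)^{1/p}\min\{\delta^\al,e^{-\al k}\}.
\]
If $k\le\ell$, this implies \eqref{goal}. If $k=\ell+t$ with $t>0$, then
$k\le\ell(1+t)$, and $e^{-\ell}\le\delta$ because $d\ge R_\Om=1$. Hence
\[
 k^{1/p}e^{-\al k}\le\ell^{1/p}\delta^\al\,(1+t)^{1/p}e^{-\al t}\le C\,\ell^{1/p}\delta^\al ,
\]
and \eqref{goal} follows again.

For the optimality, let $\gamma<1/p$. Take $y=0$ and a point $x$ at which $s=2L$. Since
$\phi=r^\al$, Lemma~\ref{lem-test} gives
\[
 \frac{|v_L(x)-v_L(0)|}{\Fo^\al(x)}\,X_1^\gamma\Big(\frac{\Fo(x)}d\Big)
 \ge\frac{c\,L^{1/p}}{(2L+\log d)^\gamma}\longrightarrow\infty
\]
as $L\to\infty$, although $I_{p,F}[v_L]\le1$. \qed

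\end{document}
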